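\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Th}{\mathtt{Th}}
\newcommand{\Lr}{\mathcal{L}_r}
\newcommand{\Lv}{\mathcal{L}_{val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cons}{Cons}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mainthm}{Theorem (\ref{main} + \ref{rings})}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Finite Undecidability in Henselian Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

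\begin{abstract}
A structure is \emph{finitely undecidable} when no finite set of sentences
true in it has a decidable set of consequences. By adapting a recursive
construction of Ziegler, Tyrrell established this for all henselian
nontrivially valued fields of characteristic $0$, and for the separably
defectless Kaplansky ones of characteristic $p$. We give a short proof in
which one application of Zorn's Lemma replaces that construction: finite
graphs are coded by Galois extensions lying inside the completion. The proof
also shows that these fields are finitely undecidable in the language of
rings, whether or not the valuation is definable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Behind this paper stands a question raised by I.\ Kaplan in
\cite[Q4]{ober}.

\begin{prob}
Can finitely many axioms give the complete theory of an infinite field?
\end{prob}

Such a theory would be decidable, so a field with the following property
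cannot be an example. We write $\Cons(T)$ for the set of consequences of $T$.

\begin{definition}
Given an $\mathcal{L}$-structure $K$, we call $\Th(K;\mathcal{L})$
\emph{finitely undecidable} if $\Cons(T)$ is undecidable whenever $T$ is a
finite subset of it.
\end{definition}

Let $\Lr$ be the language of rings, and $\Lv$ its expansion by a predicate for
the valuation ring. Ziegler \cite{ziegler} proved that algebraically closed,
real closed and $p$-adically closed fields are finitely undecidable in $\Lr$,
and Shlapentokh \& Videla \cite{sv} extended his method. Tyrrell \cite{tyrI}
carried it over to a large class of henselian fields. Our aim is a simpler
proof of his main theorem, which we obtain in a stronger form.

\begin{mainthm}
Suppose that $v$ is a nontrivial henselian valuation on $K$, and that either
\begin{itemize}
\item $K$ has characteristic $0$, the residue characteristic being arbitrary, or
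\item $K$ has characteristic $p>0$ and $(K,v)$ is separably defectless Kaplansky.
\end{itemize}
Then both $\Th(K;\Lv)$ and $\Th(K;\Lr)$ are finitely undecidable.
\end{mainthm}

In \cite{tyrI} the assertion about $\Lr$ carries the hypothesis that $\OO_v$ is
$\Lr$-definable. The theorem of \cite{tyrI} is proved in full in
\S\S\ref{code}--\ref{hens}. In \S\ref{ringsec} we remove the definability
hypothesis, which answers the closing question of \cite{tyrI} for the fields
above. There we also recover Ziegler's theorem and Tyrrell's results on
separably closed and NIP fields.

Our source of undecidability is the following classical theorem; see
\cite[\S3.3]{eltt} or \cite{willard}. A \emph{graph} is a nonempty set with a
symmetric irreflexive relation.

\begin{thm}[Lavrov]\label{lavrov}
Every class of graphs that contains all finite graphs has an undecidable theory.
\end{thm}

\noindent It is applied in the usual way.

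\begin{lem}\label{interp}
Let $T$ be a theory in a finite language. Suppose that one fixed list of
formulas interprets each finite graph in some model of $T$, for some choice of
parameters. Then $\Cons(T)$ is undecidable.
\end{lem}

\begin{proof}
From a sentence $\varphi$ about graphs we can compute a sentence $\varphi^*$
saying: for all parameters at which the formulas interpret a graph, that graph
satisfies $\varphi$. The set $\{\varphi : T\models\varphi^*\}$ is the theory of
a class of graphs containing all finite graphs, so Theorem \ref{lavrov} applies.
\end{proof}

\begin{remark}[Notation]
The valuation ring, value group and residue field of $(K,v)$ are $\OO_v$, $vK$
and $Kv$. Subfields of a valued field carry the restricted valuation. In
characteristic $p$, the \emph{imperfection degree} of $K$ is the
$e\in\mathbb{N}\cup\{\infty\}$ with $[K:K^p]=p^e$; in characteristic $0$ it is
$0$. Separable algebraic extensions preserve it \cite[Lemma 2.7.3]{fj}.
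\end{remark}

\section{The Constructions of Ziegler and Tyrrell}

Ziegler's argument has two halves. Inside a suitable field $L$ he first builds,
for each large prime $q$, a subfield $K_q$ that defines $\mathbb{Z}$ or
$\F_p[t]$, and whose proper finite extensions in $L$ have degree divisible by
$q$. He then shows that any given sentence true in $L$ holds in some $K_q$. We
keep the idea of the second half (Lemma \ref{transfer}).

The labour is in the first half. The field $K_q$ comes from a four-case
recursion that decides which elements are to become $q$-th powers, while a
growing family of auxiliary valuations keeps these decisions consistent.
Tyrrell runs this recursion inside Hahn series fields, where the auxiliary
valuations must also be reconciled with the given one. We use none of this. In
exchange, our fields are only shown to interpret finite graphs rather than
arithmetic, which is all the theorem needs.

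The coding of graphs by Galois extensions is due to Cherlin, van den Dries \&
Macintyre \cite{cdm} and to Ershov \cite{ershov}, for PAC fields; see
\cite[Chapter 28]{fj}. Following a suggestion of Hrushovski, Tyrrell
\cite{tyrII} carried it out with groups whose orders have only large prime
factors, to prove PAC and PRC fields finitely undecidable. We borrow that
device, with a smaller coding group. Those arguments prescribe the whole
absolute Galois group, which we cannot do when the residue field is arbitrary.

What we add is that it suffices to control the extensions \emph{lying inside
the completion}. These can be controlled by passing to a maximal subfield that
avoids a given extension, a classical trick (cf.\ \cite{quigley}). They can
also be recognised by a formula, since a polynomial has a root in the
completion exactly when it takes arbitrarily small values.

\section{Fields that Code Graphs}\label{code}

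No valuations appear in this section. Fix primes $\ell<m<r$ with
$r\equiv1\pmod{\ell m}$, and let $\mu_\ell,\mu_m\le\F_r^\times$ be the subgroups
of orders $\ell$ and $m$. Let
\[
W=\F_r\rtimes\mu_\ell\mu_m
\]
be the group of maps $x\mapsto ux+c$ on $\F_r$ with $u\in\mu_\ell\mu_m$ and
$c\in\F_r$, and let $\lambda\colon W\to\mu_\ell\mu_m$ send such a map to $u$.

A \emph{$W$-extension} is a Galois extension $P/E$ with group isomorphic to
$W$. We need two observations.
\begin{itemize}
\item[(W1)] $P$ is the compositum of two subextensions of degree $r$. Indeed,
the stabilisers of $0$ and $1$ in $W$ have index $r$ and intersect trivially.
\item[(W2)] $P$ has exactly one subextension $P_\ell$ of degree $\ell$ and
exactly one subextension $P_m$ of degree $m$; in particular both are normal.
Indeed, a subgroup of index prime to $r$ contains the normal Sylow subgroup
$\F_r$, so the only subgroups of index $\ell$ and $m$ are $\lambda^{-1}(\mu_m)$
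and $\lambda^{-1}(\mu_\ell)$ respectively.
\end{itemize}

\begin{definition}
For a field extension $C/E$, the vertices of $\Gamma(C/E)$ are the fields
$P_\ell$, where $P$ runs over the $W$-extensions of $E$ inside $C$. Two distinct
vertices are adjacent if they are of the form $P_\ell$ and $P'_\ell$ with
$P_m=P'_m$.
\end{definition}

\begin{prop}\label{build}
Let $C$ be a perfect field of infinite transcendence degree over a subfield
$K$, and let $\Gamma$ be a finite graph. There is a field $E$ between $K$ and
$C$ such that:
\begin{enumerate}
\item $E$ has the same imperfection degree as $K$;
\item $E$ has no proper separable extension of degree less than $\ell$ inside $C$;
\item $\Gamma(C/E)\cong\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the vertex set of $\Gamma$. Let $B$ consist of the singletons in $A$
and the edges of $\Gamma$, viewed as subsets of $A$, and put
$R=\{(a,b)\in A\times B: a\in b\}$. Define
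\[
G=\F_r^{R}\rtimes(\mu_\ell^{A}\times\mu_m^{B}),
\]
where $(s,t)$ multiplies the $(a,b)$-coordinate by $s_at_b$.

Choose elements $x_g\in C$, for $g\in G$, algebraically independent over $K$.
Let $N\subseteq C$ be generated over $K$ by the $x_g$ and, in characteristic
$p$, by all their $p$-power roots. The rule $h(x_g)=x_{hg}$ defines a faithful
action of $G$ on $N$ by $K$-automorphisms. So $N$ is Galois, with group $G$,
over the fixed field $E_0$. By Zorn's Lemma, choose
\[
E\subseteq C\ \text{ maximal among the separable algebraic extensions of $E_0$
with } E\cap N=E_0 .
\]
Then $M=EN$ is Galois over $E$ with group $G$. If $L\subseteq C$ is a proper
finite separable extension of $E$, maximality gives $L\cap N\neq E\cap N$, and
therefore
\begin{equation}\label{meet}
L\cap M\neq E .
\end{equation}

(1) In characteristic $p$ we have $N=KN^p$. The fields $K$ and $N^p$ are
linearly disjoint over $K^p$, because for each $k$ the $x_g^{1/p^k}$ are
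algebraically independent over $K$. Thus $K$ and $N$ have the same imperfection
degree. So does $E$, as $N$ and $E$ are both separable algebraic over $E_0$.

(2) By \eqref{meet}, $[L:E]$ is divisible by a prime factor of $|G|$, and these
are $\ell$, $m$ and $r$.

(3) By \eqref{meet}, every separable extension of $E$ of prime degree inside
$C$ lies in $M$. By (W1), so does every $W$-extension of $E$ inside $C$. These
$W$-extensions are therefore exactly the fixed fields in $M$ of the kernels of
the epimorphisms $\pi\colon G\to W$.

Write elements of $G$ as $g=(c,s,t)$. Each $(a,b)\in R$ gives an epimorphism
$\pi(g)=(c_{(a,b)},s_at_b)$, for which
\begin{equation}\label{char}
\lambda(\pi(g))=s_at_b\qquad\text{for all } g\in G.
\end{equation}
Conversely, every epimorphism $\pi$ satisfies \eqref{char} for some
$(a,b)\in R$. Indeed, $\pi$ maps the Sylow subgroup $\F_r^R$ onto $\F_r$, so it
is nonzero on some coordinate vector $e=e_{(a,b)}$. Applying $\pi$ to
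$geg^{-1}=s_at_b\,e$ gives $\lambda(\pi(g))\,\pi(e)=s_at_b\,\pi(e)$ in $\F_r$,
and we cancel $\pi(e)$.

For $a\in A$ and $b\in B$, let $L_a$ and $L'_b$ be the fixed fields of the
subgroups $\{s_a=1\}$ and $\{t_b=1\}$ of $G$. All these fields are distinct. If
$\pi$ satisfies \eqref{char}, then by (W2) its $W$-extension $P$ has
$P_\ell=L_a$ and $P_m=L'_b$. So the pairs $(P_\ell,P_m)$ are precisely the pairs
$(L_a,L'_b)$ with $a\in b$. Each $a$ lies in some $b$, and distinct $a,a'$ lie
in a common $b$ exactly when they are adjacent. Hence $a\mapsto L_a$ is an
isomorphism from $\Gamma$ onto $\Gamma(C/E)$.
\end{proof}

\section{Henselian Valued Fields}\label{hens}

We shall apply Proposition \ref{build} with $C$ the completion $\Kh$ of a valued
field $(K,v)$. This is a complete valued field in which $K$ is dense
\cite[\S2.4]{ep}. Note that a dense subfield of a nontrivially valued field has
the same value group and residue field.

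\begin{definition}
A henselian field $(K,v)$ of characteristic $p$ is \emph{separably defectless}
if $[L:K]=(vL:vK)[Lv:Kv]$ for all finite separable $L/K$. It is
\emph{Kaplansky} if $vK=p\,vK$ and all finite extensions of $Kv$ have degree
prime to $p$. We call $(K,v)$ \emph{admissible} if it satisfies the hypotheses
of the theorem in the introduction.
\end{definition}

We use three standard facts about a henselian nontrivially valued field $(K,v)$.
\begin{itemize}
\item[(V1)] $\Kh$ is henselian, and $K$ is separably closed in $\Kh$
\cite[Theorem 32.19]{warner}.
\item[(V2)] A monic polynomial close enough to a monic irreducible separable
polynomial of the same degree is again irreducible and separable (continuity of
roots and Krasner's Lemma, \cite[\S\S2.4, 4.1]{ep}). So if $K$ has a separable
extension of degree $d$, then so does every dense subfield of $K$.
\item[(V3)] In characteristic $p$, the ratio of $[L:K]$ to $(vL:vK)[Lv:Kv]$ is a
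power of $p$ for all finite $L/K$ (Ostrowski; see \cite[\S3.3]{ep}).
\end{itemize}

We also use the same two Ax--Kochen--Ershov principles as \cite{tyrI}. The first
is the classical one, with extra structure allowed on the residue field
\cite[\S7.2]{vdd}. The second is Delon's \cite[Th\'eor\`eme 3.1]{delon}; see
also \cite{anscombe}, which treats every imperfection degree in greater
generality.

\begin{thm}[Ax--Kochen--Ershov; Delon]\label{ake}
Two valued fields $(K,v)$ and $(L,v)$ are elementarily equivalent in each of the
following cases.
\begin{enumerate}
\item On each field $v$ has a henselian coarsening $w$ of residue characteristic
$0$, such that $wK\equiv wL$ and $(Kw,\bar v)\equiv(Lw,\bar v)$, where $\bar v$
is the valuation induced by $v$.
\item Both are admissible of characteristic $p$, with the same imperfection
degree, and $vK\equiv vL$ and $Kv\equiv Lv$.
\end{enumerate}
\end{thm}

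The next three lemmas are well known (for the first, cf.\ \cite{aj,kp}); we
include their proofs.

\begin{lem}\label{charp}
A henselian nontrivially valued field $(K,v)$ of characteristic $p$ is
admissible if and only if all its finite separable extensions have degree prime
to $p$. In that case $K^p$ is dense in $K$.
\end{lem}

\begin{proof}
If $(K,v)$ is admissible and $L/K$ is finite separable, then
$[L:K]=(vL:vK)[Lv:Kv]$, and both factors are prime to $p$.

Conversely, assume the condition on degrees. Let $a\in K$ and $0\ne c\in\OO_v$.
The substitution $X=cY$ turns $X^p-c^{p-1}X=a$ into an Artin--Schreier equation,
so there is a solution $x\in K$. If $v(x)<0$ then $v(a)=pv(x)<v(x)$, so in any
case $v(x)\geq\min\{0,v(a)\}$. Hence $x^p-a=c^{p-1}x$ tends to $0$ with $c$.
Thus $K^p$ is dense in $K$, and it follows that $vK=p\,vK$ and $Kv$ is perfect.
A monic irreducible polynomial over $Kv$ lifts to an irreducible separable
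polynomial over $K$, so its degree is prime to $p$. Thus $(K,v)$ is Kaplansky,
and it is separably defectless by (V3).
\end{proof}

In particular, admissibility is preserved under elementary equivalence.

\begin{lem}\label{big}
If $(K,v)$ is admissible and countable, then $\Kh$ is perfect and has infinite
transcendence degree over $K$.
\end{lem}

\begin{proof}
Choose $c_0,c_1,\ldots\in K^\times$ whose values are strictly increasing and
cofinal in $vK$. The sums $\sum_{i\in I}c_i$, for $I\subseteq\mathbb{N}$,
converge and are pairwise distinct. So $\Kh$ is uncountable, which gives the
second claim. In characteristic $p$, Lemma \ref{charp} shows that each
$a\in\Kh$ is the limit of a sequence $x_i^p$ with $x_i\in K$. As
$(x_i-x_j)^p=x_i^p-x_j^p$, the $x_i$ form a Cauchy sequence, and its limit is a
$p$-th root of $a$.
\end{proof}

\begin{lem}\label{root}
Let $(K,v)$ be nontrivially valued and $K\subseteq E\subseteq\Kh$. A monic
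$f\in E[X]$ has a root in $\Kh$ if and only if $f(E)$ meets every neighbourhood
of $0$.
\end{lem}

\begin{proof}
The forward implication holds because $E$ is dense in $\Kh$. For the converse,
extend $v$ to a splitting field $L$ of $f$ over $\Kh$, and write
$f=\prod_i(X-\alpha_i)$. As $vK$ is cofinal in $vL$ and $\Kh$ is complete, $\Kh$
is closed in $L$. So if no $\alpha_i$ lies in $\Kh$, then each $v(x-\alpha_i)$
is bounded above as $x$ runs over $E$. Their sum $v(f(x))$ is then bounded above
by an element of $vK$.
\end{proof}

We now show that conditions (1) and (2) of Proposition \ref{build} preserve any
given sentence once $\ell$ is large.

\begin{lem}\label{transfer}
Let $(K,v)$ be admissible and $\sigma\in\Th(K;\Lv)$. There is an $n$ such that
$\sigma$ holds in every field $E$ between $K$ and $\Kh$ that has the same
imperfection degree as $K$ and has no proper separable extension of degree less
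than $n$ inside $\Kh$.
\end{lem}

\begin{proof}
Otherwise, choose a counterexample $E_n$ for each $n$. Let
$\mathbb{K}\subseteq\mathbb{E}$ be the ultrapower of $K$ and the ultraproduct of
the $E_n$, along a nonprincipal ultrafilter. By \L o\'s' Theorem, $\mathbb{K}$
is dense in $\mathbb{E}$, the two fields have the same imperfection degree, and
$\mathbb{K}\models\sigma$ while $\mathbb{E}\models\neg\sigma$.

The field $E_n$ satisfies Hensel's Lemma for polynomials of degree less than
$n$. Indeed, the required root exists in $\Kh$ by (V1). Being a simple root, it
is separable of degree less than $n$ over $E_n$, so it lies in $E_n$. Hence
$\mathbb{E}$ is henselian. We reach a contradiction by showing
$(\mathbb{K},v)\equiv(\mathbb{E},v)$.

In characteristic $p$, Lemma \ref{charp} and (V2) show that $\mathbb{E}$ is
admissible along with $\mathbb{K}$. The two fields have the same value group and
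residue field, so Theorem \ref{ake}(2) applies.

In characteristic $0$, let $w$ be the coarsening of $v$ whose valuation ring is
generated by $\OO_v$ and $\mathbb{Q}$. It is henselian of residue characteristic
$0$ on both fields. It is also nontrivial: either $w=v$, or $Kv$ has
characteristic $p$ and the class of $(p^{-n})_n$ lies outside $\OO_w=\OO_v[1/p]$.
So $w$ and $v$ induce the same topology. By density, $w\mathbb{K}=w\mathbb{E}$
and $(\mathbb{K}w,\bar v)=(\mathbb{E}w,\bar v)$, so Theorem \ref{ake}(1) applies.
\end{proof}

A set $S\subseteq K$ is a \emph{bounded neighbourhood of $0$} if
$c\,\OO_v\subseteq S\subseteq c'\OO_v$ for some $c,c'\in K^\times$. The sets
$z^{-1}S$, for $z\in K^\times$, then form a basis of neighbourhoods of $0$.
Taking $S=\OO_v$ in the next statement gives Tyrrell's theorem.

\begin{thm}\label{main}
If $(K,v)$ is admissible, then $\Th(K;\Lv)$ is finitely undecidable. So is
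$\Th(K;\Lr)$, provided that some bounded neighbourhood of $0$ is $\Lr$-definable
with parameters.
\end{thm}

\begin{proof}
Let $\mathcal{L}$ be the language in question. In either case there is an
$\mathcal{L}$-formula $\theta(x,\bar y)$ such that $K$ satisfies the
$\Lv$-sentence
\[
\tau:\quad\text{for some $\bar y$, the set $\{x:\theta(x,\bar y)\}$ is a bounded
neighbourhood of $0$.}
\]
Passing to an elementary substructure, we may assume that $K$ is countable. Let
$T\subseteq\Th(K;\mathcal{L})$ be finite, and take $n$ from Lemma \ref{transfer}
for $\sigma=\tau\wedge\bigwedge T$. Choose primes $n\le\ell<m$ and, by
Dirichlet's Theorem, a prime $r\equiv1\pmod{\ell m}$.

Let $\Gamma$ be a finite graph. By Lemma \ref{big} we may apply Proposition
\ref{build} with $C=\Kh$. This gives a field $E$ with $\Gamma(\Kh/E)\cong\Gamma$,
and $E\models\sigma$ by the choice of $n$. Fix $\bar y$ in $E$ witnessing $\tau$.
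By Lemma \ref{interp}, it remains to interpret $\Gamma(\Kh/E)$ in $E$ by
$\mathcal{L}$-formulas that do not depend on $\Gamma$.

Put $d=|W|$ and identify monic polynomials of degree $d$ with their coefficient
tuples. Let $D$ be the set of such $f\in E[X]$ for which
\begin{itemize}
\item[(a)] $f$ is irreducible and $E[X]/(f)$ is a $W$-extension of $E$, and
\item[(b)] $f$ has a root in $\Kh$.
\end{itemize}
The ring $E[X]/(f)$ is the vector space $E^d$ with a multiplication definable
from $f$. So (a) is expressed in $\Lr$ by saying that this ring is a field, and
that there are $d$ distinct matrices acting on it as automorphisms and
multiplying like the elements of $W$. By Lemma \ref{root}, (b) is expressed by
\[
\forall z\neq0\ \exists x\ \theta(zf(x),\bar y).
\]

The roots in $\Kh$ of any $f\in D$ generate a $W$-extension $P^f\cong E[X]/(f)$,
and every $W$-extension of $E$ inside $\Kh$ arises in this way. For
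$k\in\{\ell,m\}$, write $f\sim_kf'$ if $P^f_k=P^{f'}_k$. By (W2), this holds
exactly when some irreducible polynomial of degree $k$ over $E$ has a root in
both $E[X]/(f)$ and $E[X]/(f')$. So $\sim_\ell$ and $\sim_m$ are $\Lr$-definable.
The vertices of $\Gamma(\Kh/E)$ correspond to the $\sim_\ell$-classes in $D$,
and two distinct classes are adjacent exactly when they have representatives
related by $\sim_m$. These formulas depend only on $\theta,\ell,m,r$, as required.
\end{proof}

\section{Henselian Valued Fields: The Language of Rings}\label{ringsec}

The proof above needs a definition of the topology only, not of the valuation.
That a henselian topology is $\Lr$-definable, unless the field is separably
closed, is due to Prestel \& Ziegler \cite{pz}. The set $S$ below is taken from
Prestel \cite{prestel}.

\begin{thm}\label{rings}
If $(K,v)$ is admissible, then $\Th(K;\Lr)$ is finitely undecidable.
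\end{thm}

\begin{proof}
If $K$ is separably closed, then so is $\Kh$, by (V1) and (V2). In the proof of
Theorem \ref{main}, condition (b) then follows from (a), and that proof works in
$\Lr$ with $\theta$ and $\tau$ omitted.

Otherwise, choose a monic irreducible separable $g\in K[X]$ of degree greater
than $1$, and put
\[
S=\{g(x)^{-1}-g(y)^{-1}: x,y\in K\}.
\]
By Theorem \ref{main}, it suffices to show that $S$ is a bounded neighbourhood
of $0$. By (V1), $g$ has no root in $\Kh$. So $v(g(x))$ is bounded above on $K$
by Lemma \ref{root}, and $S$ is bounded. Now fix $y\in K$ with $g'(y)\ne0$, and
take $c\in K^\times$ of sufficiently large value. For each $u\in\OO_v$, the
polynomial
\[
\frac{g(y+cX)-g(y)}{c\,g'(y)}-u
\]
lies in $\OO_v[X]$ and reduces to $X-\bar u$, so it has a root in $K$ by
Hensel's Lemma. Thus $g(K)$ contains the neighbourhood $g(y)+c\,g'(y)\OO_v$ of
$g(y)\neq0$. As inversion is a homeomorphism of $K^\times$, the set $S$ contains
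a neighbourhood of $0$.
\end{proof}

Recall that the \emph{NIP Fields Conjecture} predicts a nontrivial henselian
valuation on each infinite NIP field that is neither separably closed nor real
closed.

\begin{cor}[Ziegler; Tyrrell]
\leavevmode
\begin{enumerate}
\item Separably closed, real closed and $p$-adically closed fields are finitely
undecidable in $\Lr$.
\item An NIP field with a nontrivial henselian valuation is finitely undecidable
in both $\Lv$ and $\Lr$.
\item Infinite dp-finite fields are finitely undecidable in $\Lr$. Under the NIP
Fields Conjecture, the same holds for all infinite NIP fields.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A $p$-adically closed field is admissible. A real closed field has a
nonarchimedean elementary extension, whose natural valuation is henselian. A
separably closed field has a transcendental elementary extension. This carries a
nontrivial valuation, which is henselian, and admissible by Lemma \ref{charp} if
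the characteristic is positive. Now apply Theorem \ref{rings}.

(2) By Kaplan, Scanlon \& Wagner \cite[Corollary 4.4]{ksw}, all finite separable
extensions of an infinite NIP field of characteristic $p$ have degree prime to
$p$. So the valued field is admissible, by Lemma \ref{charp}.

(3) Dp-finite fields are NIP, and Johnson \cite[Corollary 4.16]{johnson} proved
the conjecture for them. Both claims therefore follow from (1) and (2).
\end{proof}

\begin{exmp}
We end with one application and one limitation.
\begin{enumerate}
\item Every algebraic extension of $\mathbb{Q}_p$, and every field
$k((t^{\Delta}))$ of Hahn series with $k$ of characteristic $0$ and
$\Delta\neq0$, is finitely undecidable in $\Lr$. No condition on the value group
or the residue field is needed.
\item The argument does not reach $\F_p((t))$, about which Tyrrell also asks.
That field is not admissible, its completion is imperfect, and our proof of
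Lemma \ref{transfer} would need a substitute for Theorem \ref{ake}.
\end{enumerate}
\end{exmp}

\begin{thebibliography}{99}

\bibitem{anscombe} {\sc Anscombe, S.} On Lambda functions in henselian and
separably tame valued fields. arXiv:2505.07518 (2025).

\bibitem{aj} {\sc Anscombe, S., and Jahnke, F.} Characterizing NIP henselian
fields. arXiv:1911.00309 (2019).

\bibitem{cdm} {\sc Cherlin, G., van den Dries, L., and Macintyre, A.}
Decidability and undecidability theorems for PAC-fields. {\em Bull.\ Amer.\
Math.\ Soc.\ 4} (1981), 101--104.

\bibitem{delon} {\sc Delon, F.} {\em Quelques propri\'et\'es des corps valu\'es
en th\'eorie des mod\`eles}. Thesis, Universit\'e Paris VII, 1982.

\bibitem{vdd} {\sc van den Dries, L.} Lectures on the model theory of valued
fields. In {\em Model Theory in Algebra, Analysis and Arithmetic}, Springer,
2014, pp.~55--157.

\bibitem{ep} {\sc Engler, A.~J., and Prestel, A.} {\em Valued Fields}. Springer,
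2005.

\bibitem{ershov} {\sc Ershov, Y.} Undecidability of regularly closed fields.
{\em Algebra and Logic 20} (1981), 257--260.

\bibitem{eltt} {\sc Ershov, Y., Lavrov, I., Taimanov, A., and Taitslin, M.}
Elementary theories. {\em Russian Math.\ Surveys 20}, 4 (1965), 35--105.

\bibitem{fj} {\sc Fried, M., and Jarden, M.} {\em Field Arithmetic}, 3rd ed.
Springer, 2008.

\bibitem{johnson} {\sc Johnson, W.} Dp-finite fields VI: the dp-finite Shelah
conjecture. arXiv:2005.13989 (2020).

\bibitem{ksw} {\sc Kaplan, I., Scanlon, T., and Wagner, F.~O.} Artin--Schreier
extensions in NIP and simple fields. {\em Israel J.\ Math.\ 185} (2011),
141--153.

\bibitem{ober} {\sc Koenigsmann, J., Pasten, H., Shlapentokh, A., and Vidaux,
X.} Definability and decidability problems in number theory. {\em Oberwolfach
Rep.\ 13}, 4 (2016), 2793--2866.

\bibitem{kp} {\sc Kuhlmann, F.-V., and Pal, K.} The model theory of separably
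tame valued fields. {\em J.\ Algebra 447} (2016), 74--108.

\bibitem{prestel} {\sc Prestel, A.} Algebraic number fields elementarily
determined by their absolute Galois group. {\em Israel J.\ Math.\ 73} (1991),
199--205.

\bibitem{pz} {\sc Prestel, A., and Ziegler, M.} Model-theoretic methods in the
theory of topological fields. {\em J.\ Reine Angew.\ Math.\ 299/300} (1978),
318--341.

\bibitem{quigley} {\sc Quigley, F.} Maximal subfields of an algebraically closed
field not containing a given element. {\em Proc.\ Amer.\ Math.\ Soc.\ 13}
(1962), 562--566.

\bibitem{sv} {\sc Shlapentokh, A., and Videla, C.} Definability and decidability
in infinite algebraic extensions. {\em Ann.\ Pure Appl.\ Logic 165} (2014),
1243--1262.

\bibitem{tyrI} {\sc Tyrrell, B.} Finite undecidability in fields I: NIP fields.
arXiv:2210.12729 (2022). Published as: Finite undecidability in NIP fields,
{\em J.\ Symb.\ Logic} (online 2023).

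\bibitem{tyrII} {\sc Tyrrell, B.} Finite undecidability in fields II: PAC, PRC
\& P$p$C fields. arXiv:2212.12918 (2023).

\bibitem{warner} {\sc Warner, S.} {\em Topological Fields}. North-Holland, 1989.

\bibitem{willard} {\sc Willard, R.} Hereditary undecidability of some theories
of finite structures. {\em J.\ Symb.\ Logic 59} (1994), 1254--1262.

\bibitem{ziegler} {\sc Ziegler, M.} Einige unentscheidbare K\"orpertheorien.
{\em Enseign.\ Math.\ (2) 28} (1982), 269--280.

\end{thebibliography}
\end{document}
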